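\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand\R{{\mathbf{R}}}
\newcommand\C{{\mathbf{C}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\tr{\operatorname{tr}}
\newcommand\CF{{\mathcal F}}
\newcommand\CG{{\mathcal G}}
\newcommand\pv{{\mathfrak p}}
\newcommand\ep{\epsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The elliptic law for exchangeable arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the elliptic law for random matrices whose $(i,j)$ entry is a function of two independent latent variables $\xi_i,\xi_j$ and, optionally, of further noise. Independence of the entries is replaced by three conditions on four-point correlations. The main one is optimal up to a factor that grows slightly faster than every power of $\log n$. We also need a non-degeneracy condition, which holds for instance when the diagonal entries are independent and have no atoms. Applications include non-symmetric kernel matrices in all polynomial regimes and random principal submatrices of deterministic matrices.
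\end{abstract}

\maketitle

\section{Introduction}

The empirical spectral distribution (ESD) of an $n\times n$ matrix $M$ is the probability measure
$$\mu_M:=\frac1n\sum_{i=1}^n\delta_{\lambda_i(M)}$$
formed from its eigenvalues. Random measures are said to converge in probability if their integrals against each bounded Lipschitz function do.

Fix a complex number $\rho=|\rho|e^{\sqrt{-1}\theta}$ with $|\rho|<1$. The \emph{elliptic law} $\mu_\rho$ is the uniform probability measure on
$$e^{\sqrt{-1}\theta/2}\Big\{x+\sqrt{-1}y:\ \frac{x^2}{(1+|\rho|)^2}+\frac{y^2}{(1-|\rho|)^2}\le1\Big\}.$$
For $\rho=0$ it is the circular law. The model case is the Gaussian matrix $G_n$ with entries
$$g_{ij}=e^{\sqrt{-1}\theta/2}(c\gamma_{ij}+c'\bar\gamma_{ji})\quad(i\ne j),\qquad g_{ii}=\gamma_{ii},$$
where the $\gamma_{ij}$ are independent standard complex Gaussians and $c,c'\ge0$ satisfy $c^2+c'^2=1$, $2cc'=|\rho|$. After work of Girko \cite{Gir} and Naumov \cite{Nau}, and the proof of the circular law by Tao and Vu \cite{TV}, universality was established under two moments.

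\begin{theorem}[Nguyen and O'Rourke \cite{NO}]\label{thm:NO}
Let the pairs $(x_{ij},x_{ji})$, $i<j$, be i.i.d.\ and real, with mean zero, unit variances and correlation $\rho\in(-1,1)$. Let the $x_{ii}$ be i.i.d., centered, of finite variance and independent of the pairs, and put $X_n=(x_{ij})_{i,j\le n}$. If $F_n$ is deterministic, of rank $o(n)$ and of Hilbert--Schmidt norm $O(n)$, then the ESD of $\frac1{\sqrt n}(X_n+F_n)$ converges almost surely to $\mu_\rho$.
\end{theorem}

They prove the same for a family of complex pairs. After a rotation this includes $G_n$, so the ESD of $\frac1{\sqrt n}G_n$ converges to $\mu_\rho$ for every complex $|\rho|<1$.

Later work on the elliptic law has treated non-identical distributions \cite{GNT}, small scales \cite{AK} and sparse variance profiles \cite{HS}, always with independent pairs. Limit laws are also known for some dependent entries, for example when the law is invariant under all permutations of the $n^2$ entries \cite{ACW}, or when correlations decay and the law is smooth \cite{AK2}.

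Many non-symmetric matrices have much less randomness. They record the interactions $f(\xi_i,\xi_j)$ among $n$ randomly sampled objects, as do kernel matrices and random principal submatrices of a fixed matrix. Here one variable $\xi_i$ produces both the $i$-th row and the $i$-th column. The Hermitian case is well developed \cite{CS,LY,DLMY,MMP}. In the non-Hermitian case one must control small singular values, and the Littlewood--Offord theory used for this purpose in \cite{NO} does not apply. We know of no general circular or elliptic law for such matrices, and the aim of this paper is to prove one.

\begin{definition}[Arrays]
Let $(\xi_i)_{i\ge1}$ and $(\zeta_{ij})_{i\neq j}$ be independent families of i.i.d.\ random elements. An \emph{array} is a family of square integrable complex random variables
$$y_{ij}=f(\xi_i,\xi_j,\zeta_{ij},\zeta_{ji}),\qquad i\ne j.$$
The function $f$ and all distributions may depend on $n$. The \emph{four-cycle correlation} of $y$ is
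$$t(y):=\E\,[y_{13}\bar y_{23}y_{24}\bar y_{14}]\ge 0 .$$
\end{definition}

By the theorem of Aldous and Hoover \cite{Ald,Hoo}, every infinite matrix whose law is invariant under simultaneous permutations of rows and columns is, off the diagonal, a mixture of families of this form. We stress that $f$ need not depend on the $\zeta_{ij}$ at all. Call a sequence \emph{negligible} if it is $O(\log^{-K}n)$ for every $K$.

\begin{definition}[Condition {\bf C1}]
Let $X_n=(x_{ij})_{i,j\le n}$, where the off-diagonal entries form an array $x$ and $x_{ii}=f_0(\xi_i)$. We say that $X_n$ satisfies condition {\bf C1} with parameter $\rho$ if:
\begin{enumerate}[(i)]
\item (Moments) $\E|x_{12}|^8=O(1)$ and $\E|x_{11}|^2=o(n)$;
\item (Four-cycle condition) $n\,t(x)$ is negligible;
\item (Flatness) $t(|x_{ij}|^2-1)$ and $t(x_{ij}x_{ji}-\rho_n)$ are negligible, for some numbers $\rho_n\to\rho$.
\end{enumerate}
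A \emph{low rank perturbation} is a matrix $F_n=(p_i^{\mathrm T}q_j)_{i,j\le n}$, where $p_i,q_i\in\C^R$ are functions of $i$ and $\xi_i$, the ratio $R/n$ is negligible, and $\E\tr F_n^*F_n=O(n^2)$.
\end{definition}

For independent pairs the three quantities in (ii) and (iii) are zero.

\begin{theorem}[Elliptic law for exchangeable arrays]\label{thm:main}
Let $X_n$ satisfy condition {\bf C1} with parameter $\rho$, and let $F_n$ be a low rank perturbation. Suppose that the $x_{ii}$ have a fixed law without atoms and are independent of the off-diagonal entries and of $F_n$. Then the ESD of $\frac1{\sqrt n}(X_n+F_n)$ converges in probability to $\mu_\rho$.
\end{theorem}

The diagonal does not act here as a regularizing noise, since diagonal noise leaves a triangular matrix triangular. We use only the entry $x_{nn}$. The next theorem identifies exactly what is needed from it, and also allows a deformation of full rank.

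Let $Y_n$ have zero diagonal and off-diagonal entries given by an array $y$ built from the same variables as $x$. We call $Y_n$ \emph{admissible} if $\E|y_{12}|^8=O(1)$, $n\,t(y)=O(1)$, and both $t(\bar x_{ij}y_{ij})$ and $t(x_{ij}y_{ji})$ are negligible. Put
\begin{equation}\label{eq:M}
M:=\tfrac1{\sqrt n}(X_n+Y_n+F_n),\qquad Z_m:=M_m-z,\qquad \pv:=\frac{\det Z_n}{\det Z_{n-1}}.
\end{equation}
Here $M_m$ is the upper left $m\times m$ corner of $M$, and $z$ is an independent uniform point of a fixed square $\Omega\subset\C$. Thus $\pv$ is the last pivot of $M-z$ in Gaussian elimination.

\begin{theorem}[Universality]\label{thm:univ}
Let $X_n$ satisfy condition {\bf C1} with parameter $\rho$, let $Y_n$ be admissible, and let $F_n$ be a low rank perturbation. Let $G_n$ be independent of these matrices. Then
$$\mu_M-\mu_{\frac1{\sqrt n}(G_n+Y_n)}\longrightarrow0\quad\text{in probability}$$
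if and only if
\begin{equation}\label{eq:P}\tag{P}
\P(|\pv|\le e^{-\ep n})\longrightarrow0\quad\text{for every $\ep>0$ and every square $\Omega$.}
\end{equation}
\end{theorem}

We give two applications. The first is a non-Hermitian counterpart of the results of \cite{CS,LY,DLMY} on inner product kernels, and involves no added noise. Let $h_k$ be the orthonormal Hermite polynomials.

\begin{corollary}[Kernel matrices]\label{cor:kernel}
Let $\alpha>0$ and $n\asymp D^\alpha$, and let the $\xi_i$ be standard Gaussian vectors in $\R^D$. Let $W$ be a real $D\times D$ matrix with $\tr W^{\mathrm T}W=1$, operator norm $O(D^{-1/2})$, and $\tr W^2\to\tau\in(-1,1)$. For a polynomial $\phi$, let $K^\phi$ be the $n\times n$ matrix with zero diagonal and other entries $\phi(\xi_i^{\mathrm T}W\xi_j)$. Fix a real polynomial $\phi=\sum c_kh_k$ with $\phi(0)=0$ and $\sum_{k>\alpha}c_k^2=1$, and put
$$\rho:=\sum_{k>\alpha}c_k^2\tau^k.$$
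If $\alpha$ is not an integer, the ESD of $\frac1{\sqrt n}K^\phi$ converges in probability to $\mu_\rho$. If $\alpha$ is an integer, its difference from the ESD of $\frac1{\sqrt n}(G_n+c_\alpha K^{h_\alpha})$ tends to zero in probability.
\end{corollary}

\begin{corollary}[Random principal submatrices]\label{cor:sub}
Let $S$ be a deterministic $D\times D$ matrix with entries $\pm1$, let the $\xi_i$ be uniform in $\{1,\dots,D\}$, and let $X_n=(S_{\xi_i\xi_j})_{i,j\le n}$. For $\rho\in(-1,1)$, let $D\lambda$ and $D\lambda'$ be the operator norms of $S$ and of $(S_{ab}S_{ba}-\rho)_{a,b}$.
\begin{enumerate}[(a)]
\item If $n\lambda^2$ and $\lambda'$ are negligible, then the ESD of $\frac1{\sqrt n}(X_n+\Delta_n)$ converges in probability to $\mu_\rho$. Here $\Delta_n$ is an independent diagonal matrix whose entries are i.i.d., with a fixed law of finite variance and without atoms.
\item If $\rho=0$ and $\lambda+\lambda'=O(n^{-K})$ for every $K$, then the ESD of $\frac1{\sqrt n}X_n$ itself converges in probability to the circular law.
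\end{enumerate}
\end{corollary}

For example, let $D$ be prime and let $S_{ab}$ be the Legendre symbol of $a+2b$, with $0$ replaced by $1$. With $\rho=0$, Weil's bound gives $\lambda+\lambda'=O(D^{-1/2})$. So (a) applies for $n\le D^{1-\ep}$ and (b) for $n=D^{o(1)}$.

The four-cycle condition cannot be weakened to $n\,t(x)=O(1)$. Indeed, take $x_{ij}=\xi_i^{\mathrm T}W\xi_j$ for all $i,j$, with Gaussian $\xi_i\in\R^D$, $D=\lfloor n/2\rfloor$, and $\sqrt D\,W$ the cyclic shift. Then $t(x)=1/D$, and the arguments of Section \ref{sec:cor} give (i), (iii) and \eqref{eq:P}, but $X_n$ has rank at most $n/2$.

Our results do not contain Theorem \ref{thm:NO}: we assume eight moments, and we obtain convergence in probability. We also expect that \eqref{eq:P} follows from the other hypotheses of Theorem \ref{thm:univ}, but we have not been able to prove this.

The main ingredient in the proofs does not use \eqref{eq:P}. It says that, of two consecutive determinants, at least one is unaffected by small singular values.

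\begin{theorem}[Two consecutive determinants]\label{thm:det}
Let $X_n,Y_n,F_n$ be as in Theorem \ref{thm:univ}, and let $\eta_0:=\log^{-3}n$. Then, in probability,
$$\frac1n\log\max\big\{|\det Z_{n-1}|,|\det Z_n|\big\}-\frac1{2n}\log\det(Z_n^*Z_n+\eta_0^2)\longrightarrow0 .$$
\end{theorem}

\subsection*{Overview and outline}
Section \ref{sec:small} reduces Theorem \ref{thm:det} to two steps, which are carried out in Sections \ref{sec:step1} and \ref{sec:step2}. Theorems \ref{thm:main} and \ref{thm:univ} are proved in Section \ref{sec:proof}, and the corollaries in Section \ref{sec:cor}. The appendix proves a concentration estimate for quadratic forms.

\subsection*{Notation}
We write $\|A\|$ and $\|A\|_2$ for the operator and Hilbert--Schmidt norms, and $s_1(A)\le s_2(A)\le\cdots$ for the singular values in \emph{increasing} order. $P_V$ is the orthogonal projection onto $V$, and $\log^-x:=\max(0,-\log x)$. The symbol $\ep_n$ denotes a deterministic negligible sequence that may change from line to line, and $o_\P(n)$ denotes a random variable whose ratio to $n$ tends to zero in probability. Probabilities include the choice of $z$, constants may depend on $\Omega$, and $n$ is large. The $\sigma$-algebra $\CF_m$ is generated by the $\xi_i,\zeta_{ij}$ with $i,j\le m$, together with $z$ and any other auxiliary variables independent of the arrays.

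Let $T_y$ be the integral operator with kernel $\E[y_{12}\mid\xi_1,\xi_2]$. Then
\begin{equation}\label{eq:t}
t(y)=\E\big|\E[y_{13}\bar y_{23}\mid\xi_1,\xi_2]\big|^2=\tr(T_yT_y^*)^2 .
\end{equation}
Hence $t^{1/4}$ is a seminorm, invariant under transposition and conjugation, and
\begin{equation}\label{eq:t2}
\|T_y\|^4\le t(y)\le\|T_y\|^2\,\E|y_{12}|^2 .
\end{equation}

\section{The small singular value problem}\label{sec:small}

In Sections \ref{sec:small}--\ref{sec:step2} we work under the hypotheses of Theorem \ref{thm:det}. Since $\E\|M\|_2^2=O(n)$, we have $\|M\|\le n$ with probability $1-O(1/n)$, and then $\|Z_m\|\le2n$ for all $m$. Almost surely every $Z_m$ is invertible. We write
$$Z_{m+1}=\begin{pmatrix}Z_m&v_m\\u_m^*&w_m\end{pmatrix}.$$

\subsection{Adding a row and a column}
For a square matrix $Z$, a vector $u$ and $\eta>0$, set
\begin{align*}
L(Z,\eta)&:=\log\det(Z^*Z+\eta^2),&\Pi(Z,\eta)&:=\eta^2(Z^*Z+\eta^2)^{-1},\\
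N(Z,\eta)&:=\tr\Pi(Z,\eta),&Q(Z,u,\eta)&:=\eta^2+u^*\Pi(Z,\eta)u .
\end{align*}
Note that $\eta\,\partial_\eta L=2N$. Abbreviate
$$Q=Q(Z_m,u_m,\eta),\quad Q'=Q(Z_m^*,v_m,\eta),\quad\beta=w_m-u_m^*Z_m^*(Z_mZ_m^*+\eta^2)^{-1}v_m .$$
The matrix $\left(\begin{smallmatrix}\eta&Z_{m+1}\\-Z_{m+1}^*&\eta\end{smallmatrix}\right)$ has determinant $e^{L(Z_{m+1},\eta)}$, and the upper left block of its inverse is $\eta^{-1}\Pi(Z_{m+1}^*,\eta)$. Its Schur complement on the two new coordinates is $\left(\begin{smallmatrix}Q/\eta&\beta\\-\bar\beta&Q'/\eta\end{smallmatrix}\right)$. Therefore
\begin{align}
L(Z_{m+1},\eta)-L(Z_m,\eta)&=\log\big(\eta^{-2}QQ'+|\beta|^2\big),\label{eq:schur}\\
\Pi(Z_{m+1}^*,\eta)_{m+1,m+1}&\le\eta^2/Q.\label{eq:diag}
\end{align}

\subsection{Quadratic forms}
Conditions (ii) and (iii) of {\bf C1} enter only through the next lemma, which is proved in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:Q}
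Let $a,b$ be arrays with bounded eighth moments, and let $\gamma_n=O(1)$. Suppose that $n\,t(a)=O(1)$ and that $n\,t(b)$ and $t(\bar a_{ij}b_{ij}-\gamma_n)$ are negligible. For $m<n$ let $\mathbf a=n^{-1/2}(a_{m+1,j})_{j\le m}$, and define $\mathbf b$ likewise. Then
$$\E\big|\mathbf a^*B\,\mathbf b-\gamma_n\tr B/n\big|\le\ep_n$$
uniformly in $m$ and in all $\CF_m$-measurable matrices $B$ with $\|B\|\le1$.
\end{lemma}

By taking adjoints, the hypotheses on $t(a)$ and $t(b)$ may be interchanged. From now on let
$$d:=\lceil n/\log^3n\rceil .$$

\begin{lemma}\label{lem:basic}
The following bounds are uniform in $m$, $\eta$ and $V$.
\begin{enumerate}[(a)]
\item For $m\le n$ and $\eta>0$, we have $\E N(Z_m,\eta)\le n(\eta+\ep_n)$.
\item For $m<n$ and any $\CF_m$-measurable subspace $V\subset\C^m$,
$$\P\big(\dim V\ge d,\ \|P_Vu_m\|<1/n\big)\le\ep_n,$$
and the same holds for $v_m$.
\end{enumerate}
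\end{lemma}

\begin{proof}
Suppose first that $F_n=0$. Split $u_m=u^x+u^y$ into the contributions of $X_n$ and $Y_n$. If $0\le B\le I$ is $\CF_m$-measurable, then $(u^y)^*Bu^y\ge0$, and Lemma \ref{lem:Q} applies to the other three terms of $u_m^*Bu_m$. Thus
\begin{equation}\label{eq:lower}
\E\big(\tr B/n-u_m^*Bu_m\big)_+\le\ep_n,
\end{equation}
and similarly for $v_m$.

Let $N=N(Z_m,\eta)$, $\pi=\Pi(Z_m^*,\eta)_{mm}\le1$, $B=\Pi(Z_{m-1},\eta)$ and $u=u_{m-1}$. Interlacing gives $N\le\tr B+1$, and \eqref{eq:diag} gives $\pi\,u^*Bu\le\eta^2$. By exchangeability and \eqref{eq:lower},
$$\E N^2=m\,\E[\pi N]\le n(1+n\eta^2+n\ep_n).$$
This proves (a) when $F_n=0$. Adding $F_n$ changes $N$ by at most $R$.

The contribution of $F_n$ to $u_m$ lies in an $\CF_m$-measurable subspace $V_0$ of dimension at most $R$. Let $V'=V\cap V_0^\perp$. Then $P_{V'}u_m$ does not involve $F_n$, and $\|P_Vu_m\|\ge\|P_{V'}u_m\|$. If $\dim V\ge d$, then $\dim V'\ge d/2$. Now \eqref{eq:lower} with $B=P_{V'}$ and Markov's inequality bound the probability in (b) by $4n\ep_n/d$, which is negligible. The argument for $v_m$ is the same.
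\end{proof}

\subsection{The two steps}
We follow the idea of Sah, Sahasrabudhe and Sawhney \cite{SSS} of growing the matrix while tracking a product of all but its smallest singular values. That method needs the new row and column to have a component along the few smallest singular directions. Lemma \ref{lem:basic}(b) gives no information on a subspace of dimension less than $d$, and bridging this gap is the first step. For $1\le k\le m<n$ define
\begin{equation}\label{eq:loss}
\Lambda_{m,k}:=\log^-Q(Z_m,u_m,\eta_*)+\log^-Q(Z_m^*,v_m,\eta_*),\qquad\eta_*:=\frac{s_k(Z_m)}{2n}.
\end{equation}

\begin{theorem}[Step 1]\label{thm:step1}
Uniformly in $1\le k\le m<n$, there is an event $\CG_{m,k}\subset\{\|M\|\le n\}$, possibly involving auxiliary randomness, such that
$$\P(\CG_{m,k})\ge1-\ep_n,\qquad\E\big[\Lambda_{m,k}\mathbf 1_{\CG_{m,k}}\big]=O\big((1+d/k)\log n\big).$$
\end{theorem}

\begin{theorem}[Step 2]\label{thm:step2}
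The singular values $s_j=s_j(Z_{n-1})$ satisfy
$$\log^-s_2=o_\P(n),\qquad\sum_{j\ge2}\log s_j\ge\tfrac12L(Z_n,\eta_0)-o_\P(n).$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:det}]
We may assume $\|M\|\le n$. Then \eqref{eq:schur} gives
\begin{equation}\label{eq:crude}
L(Z_{m+1},\eta_0)-L(Z_m,\eta_0)=O(\log n).
\end{equation}
Since $\log|\det Z|\le\frac12L(Z,\eta_0)$, the upper bound follows.

For the lower bound fix $\ep>0$, and write $Z,u,v,w$ for $Z_{n-1},u_{n-1},v_{n-1},w_{n-1}$. On the event $s_1\ge e^{-\ep n}$, Theorem \ref{thm:step2} gives
$$\log|\det Z|\ge\tfrac12L(Z_n,\eta_0)-\ep n-o_\P(n).$$

Now restrict to the event $s_1<e^{-\ep n}$. Let $e_1,\tilde e_1$ be unit right and left singular vectors with $Ze_1=s_1\tilde e_1$. With $\eta_*=s_1/2n$,
$$Q(Z,u,\eta_*)\le|u^*e_1|^2+\eta_*^2(1+n^2/s_2^2).$$
The left side is at least $e^{-o_\P(n)}$ by Theorem \ref{thm:step1} with $k=1$. The last term is at most $e^{-2\ep n+o_\P(n)}$ by Theorem \ref{thm:step2}. Hence $|u^*e_1|\ge e^{-o_\P(n)}$, and in the same way $|\tilde e_1^*v|\ge e^{-o_\P(n)}$. Since $\pv=w-u^*Z^{-1}v$ and $\|Z^{-1}-s_1^{-1}e_1\tilde e_1^*\|=1/s_2$,
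$$s_1|\pv|\ge|u^*e_1|\,|\tilde e_1^*v|-s_1(2n+n^2/s_2)\ge e^{-o_\P(n)}.$$
As $|\det Z_n|=s_1|\pv|\prod_{j\ge2}s_j$, we obtain $\log|\det Z_n|\ge\frac12L(Z_n,\eta_0)-o_\P(n)$ on this event. Since $\ep$ was arbitrary, the theorem follows.
\end{proof}

\section{Anti-concentration from analyticity}\label{sec:step1}

In this section we prove Theorem \ref{thm:step1}. If $M_m-z$ has $k$ very small singular values for all $z$ in a disc, then the corresponding directions move with $z$, and their first $d/k$ Taylor coefficients span a space of dimension at least $d$. Lemma \ref{lem:basic}(b) applies to that space. To obtain holomorphic dependence on $z$ we use a bordered system, or Grushin problem (see \cite{SZ}).

We treat the first term of \eqref{eq:loss}. The second is handled by applying the same argument to $M^*$ and $\bar z$, and $\CG_{m,k}$ is the intersection of the two resulting events.

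\subsection{A holomorphic frame}
Let $A$ and $B$ be independent matrices of standard complex Gaussians, of sizes $m\times k$ and $k\times m$. Define rational matrix functions $U(w)$ and $H(w)$, of sizes $m\times k$ and $k\times k$, by
\begin{equation}\label{eq:grushin}
(M_m-w)U(w)=AH(w),\qquad BU(w)=I_k .
\end{equation}
Their poles are among the at most $n$ zeros of $\det\left(\begin{smallmatrix}M_m-w&A\\B&0\end{smallmatrix}\right)$, which is almost surely a nonzero polynomial.

Condition on $M$ and fix $w$ outside the spectrum of $M_m$. Write $(M_m-w)^{-1}A=OR_0$, where $O$ has $k$ orthonormal columns and $R_0$ is $k\times k$. Then $U(w)=O(BO)^{-1}$ and $H(w)=R_0^{-1}(BO)^{-1}$. Let $A'$ be the $k\times k$ matrix of coordinates of $A$ along the left singular vectors for the $k$ smallest singular values of $M_m-w$. Then $s_1(R_0)\ge s_1(A')/s_k(M_m-w)$, so
\begin{equation}\label{eq:UH}
\|U(w)\|=\frac1{s_1(BO)},\qquad\|H(w)\|\le\frac{s_k(M_m-w)}{s_1(A')\,s_1(BO)} .
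\end{equation}
The matrices $A'$ and $BO$ are independent $k\times k$ standard complex Gaussian matrices. Such a matrix satisfies $\P(s_1\le x)\le kx^2$ \cite{Ede}, and hence $\E s_1^{-1}\le2\sqrt k$.

Consequently, with probability $1-O(1/n)$,
\begin{equation}\label{eq:atz}
\|M\|,\|A\|,\|U(z)\|\le n,\qquad\|H(z)\|\le n^2s_k(Z_m)=2n^3\eta_* .
\end{equation}
Write $u=u_m$ and $Q=Q(Z_m,u,\eta_*)$, and define
$$h(w):=\begin{pmatrix}u^*U(w)\\H(w)\end{pmatrix}.$$
By the Cauchy--Schwarz inequality, $|u^*x|^2\le\eta_*^{-2}Q\,(\|Z_mx\|^2+\eta_*^2\|x\|^2)$ for every vector $x$. Take $x=U(z)x'$ with $\|x'\|=1$, so that $Z_mx=AH(z)x'$. Since also $\eta_*^2\le Q$, we find that on the event \eqref{eq:atz}
\begin{equation}\label{eq:hQ}
\|h(z)\|^2\le5n^8Q .
\end{equation}
It remains to bound $\|h(z)\|$ from below.

\subsection{Localization}
Let $\delta=1/n$, and let $z_0=z-\delta\chi$, where $\chi$ is an independent uniform point of the unit disc. Write $\mathbb D_r$ for the closed disc of radius $r\delta$ about $z_0$. With probability $1-O(1/n)$ all of the following hold:
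\begin{enumerate}[(1)]
\item $\mathbb D_1\subset\Omega$ and $\|M\|,\|A\|,\|B\|\le n$;
\item $U$ and $H$ have no pole in $\mathbb D_3$;
\item $\|U\|+\|H\|\le n^3$ on $\mathbb D_2$.
\end{enumerate}
Indeed, $z_0$ has a bounded density, so (2) fails with probability $O(n\delta^2)$. On $\{\|M\|\le n\}$, the average of $\|U\|+\|H\|$ over $\mathbb D_3$ has expectation $O(n^2)$ by \eqref{eq:UH}. Under (2) this function is subharmonic, so its maximum on $\mathbb D_2$ is at most nine times that average. Markov's inequality gives (3).

\subsection{A large Taylor coefficient}
Let $\ell=\lceil d/k\rceil$, and let $U_j,H_j,h_j$ be the Taylor coefficients of $U,H,h$ at $z_0$. We claim that, apart from an event of negligible probability, (1)--(3) imply
\begin{enumerate}[(4)]
\item[(4)] $\max_{j<\ell}\|h_j\|\ge n^{-7\ell}$.
\end{enumerate}
This is clear unless $\|H_j\|<n^{-7\ell}$ for all $j<\ell$, which we now assume.

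Put $T=M_m-z_0$, so that $\|T\|\le2n$, and let $U_j=0$ for $j<0$. Comparing coefficients in \eqref{eq:grushin} gives $TU_j=U_{j-1}+AH_j$ and $BU_j=\delta_{j0}I_k$. By induction on $i$,
$$BT^iU_j=\delta_{ij}I_k+\sum_{l=0}^{\min(i-1,j)}BT^{i-1-l}AH_{j-l}.$$
Let $\mathcal U=(U_0,\dots,U_{\ell-1})$, and let $\mathcal B$ have block rows $B,BT,\dots,BT^{\ell-1}$. Then
$$\|\mathcal B\mathcal U-I_{k\ell}\|\le\ell^2n^2(2n)^\ell n^{-7\ell}\le\tfrac12,\qquad\|\mathcal B\|\le n^{4\ell}.$$
So $\|\mathcal Ux\|\ge\frac12n^{-4\ell}\|x\|$ for all $x\in\C^{k\ell}$. The range $V$ of $\mathcal U$ therefore has dimension $k\ell\ge d$, and
$$\|u^*\mathcal U\|\ge\tfrac12n^{-4\ell}\|P_Vu\|.$$
The space $V$ is a function of $M_m,A,B,z_0$, so it is $\CF_m$-measurable. By Lemma \ref{lem:basic}(b), $\|P_Vu\|\ge1/n$ outside an event of negligible probability. Then $\|u^*U_j\|\ge n^{-7\ell}$ for some $j<\ell$, which proves the claim.

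\subsection{Conclusion}
Properties (1)--(4) are determined by $M,A,B,z_0$. Condition on these variables and suppose that (1)--(4) hold. Then $z$ is uniform on $\mathbb D_1$. By (4) and Cauchy's estimate, $\|h(w_*)\|\ge n^{-9\ell}$ for some $w_*\in\mathbb D_{1/2}$. By (3), the function $\psi=\log(2n^4/\|h\|)$ is nonnegative and superharmonic on $\mathbb D_2$. The disc of radius $3\delta/2$ about $w_*$ contains $\mathbb D_1$ and is contained in $\mathbb D_2$. Hence the average of $\psi$ over $\mathbb D_1$ is at most
$$\tfrac94\psi(w_*)=O(\ell\log n).$$
On the event \eqref{eq:atz}, inequality \eqref{eq:hQ} gives $\log^-Q\le2\psi(z)+O(\log n)$. So the intersection of (1)--(4) with \eqref{eq:atz} has the properties required in Theorem \ref{thm:step1}. \qed

\section{Random matrix: the drift step}\label{sec:step2}

We now prove Theorem \ref{thm:step2}. The new row and column are dependent, so we need a quantity whose increment can be bounded using each of them separately. For real $r$ define
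$$\Phi_r(Z):=\inf_{0<\eta\le1}\big(L(Z,\eta)-2r\log\eta\big).$$
One may think of $\Phi_r(Z)$ as $\log|\det Z|^2$ with the $r$ smallest singular values left out.

\begin{lemma}\label{lem:step}
We always have $\Phi_{r+1}(Z_{m+1})\ge\Phi_r(Z_m)$. If $\|M\|\le n$ and $r\ge k+3/2$, then
$$\Phi_{r-1}(Z_{m+1})\ge\Phi_r(Z_m)-\Lambda_{m,k}.$$
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:schur}, because $Q,Q'\ge\eta^2$. For the second, \eqref{eq:schur} gives
\begin{equation}\label{eq:step}
L(Z_{m+1},\eta)-2(r-1)\log\eta\ge L(Z_m,\eta)-2r\log\eta+\log QQ' .
\end{equation}
The functions $Q,Q'$ increase with $\eta$, while $Q/\eta^2$ and $Q'/\eta^2$ do not increase. Let $\eta_*\le1$ be as in \eqref{eq:loss}. For $\eta_*\le\eta\le1$, the right side of \eqref{eq:step} is at least $\Phi_r(Z_m)-\Lambda_{m,k}$. For $\eta\le\eta_*$ we have
$$N(Z_m,\eta)\le k-1+\frac{m}{4n^2}\le r-2 .$$
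In this range the derivative of the right side with respect to $\log\eta$ is at most $2N-2r+4\le0$. So the same lower bound holds there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:step2}]
Let $J=\lfloor n/\log^2n\rfloor$, $m_j=n-1-j$ and $k_j=\lceil j/2\rceil$. For $1\le j\le J$, step $j$ is the passage from $Z_{m_j}$ to $Z_{m_{j-1}}$. Call it good if $\CG_{m_j,k_j}$ holds, and bad otherwise. Let $b_j$ be the number of bad steps among $1,\dots,j$, with $b_0=0$.

If $b_j>j/4$ for some $j\in[2^l,2^{l+1})$, then $b_{\min(2^{l+1},J)}>2^{l-2}$. By Markov's inequality this has probability at most $8\ep_n$. There are $O(\log n)$ values of $l$. Using also Lemma \ref{lem:basic}(a), we see that with probability $1-o(1)$
$$b_j\le j/4\ \text{ for all }j\le J,\qquad N(Z_{m_J},\eta_0)\le J/2,\qquad\|M\|\le n .$$
We work on this event. Put $r_j=\frac32+j-2b_j$. Since $j-2b_j$ is an integer and is at least $j/2$, we have $r_j\ge k_j+\frac32$. Moreover $r_{j-1}=r_j-1$ if step $j$ is good, and $r_{j-1}=r_j+1$ if it is bad. Lemma \ref{lem:step} therefore yields
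$$\Phi_{3/2}(Z_{n-1})\ge\Phi_{r_J}(Z_{m_J})-\sum_{j\text{ good}}\Lambda_{m_j,k_j}.$$
By Theorem \ref{thm:step1}, the sum has expectation $O(J\log n+d\log^2n)=o(n)$.

Since $N(Z_{m_J},\eta_0)\le r_J$, the function $L(Z_{m_J},\eta)-2r_J\log\eta$ does not increase on $(0,\eta_0]$. On $[\eta_0,1]$ it is at least $L(Z_{m_J},\eta_0)$. Thus $\Phi_{r_J}(Z_{m_J})\ge L(Z_{m_J},\eta_0)$. By \eqref{eq:crude}, and writing $Z=Z_{n-1}$, we conclude that simultaneously for all $0<\eta\le1$,
\begin{equation}\label{eq:three}
L(Z,\eta)+3\log(1/\eta)\ge L(Z,\eta_0)-o_\P(n).
\end{equation}

If $s_2<\eta_0$, the two smallest singular values alone give
$$L(Z,\eta_0)-L(Z,s_2)\ge2\log\frac{\eta_0^2}{2s_2^2}=4\log(1/s_2)-O(\log n).$$
Comparing this with \eqref{eq:three} at $\eta=s_2$ shows that $\log^-s_2=o_\P(n)$. Next take $\eta=s_2/2n$. Then $\log(1/\eta)=o_\P(n)$ and
$$L(Z,\eta)\le2\sum_{j\ge2}\log s_j+O(\log n).$$
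The second assertion now follows from \eqref{eq:three} and \eqref{eq:crude}.
\end{proof}

\section{Proof of the elliptic law, Theorems \ref{thm:main} and \ref{thm:univ}}\label{sec:proof}

Let $M^G=\frac1{\sqrt n}(G_n+Y_n)$. After enlarging $\xi_i$ and $\zeta_{ij}$, we may regard $g$ as an array built from the same variables as $x$ and $y$. Then $G_n$ satisfies {\bf C1} with parameter $\rho$, and $Y_n$ is admissible for it. So all the preceding results apply to $M^G$.

\subsection{Logarithmic potentials}
We use a standard form of the replacement principle of \cite{TV}.

\begin{lemma}\label{lem:pot}
Let $A,A'$ be random $n\times n$ matrices with $\E\|A\|_2^2+\E\|A'\|_2^2=O(n)$. Then $\mu_A-\mu_{A'}\to0$ in probability if and only if, for every square $\Omega$,
$$\log|\det(A-z)|-\log|\det(A'-z)|=o_\P(n).$$
\end{lemma}

\begin{proof}
Let $\Psi_A(z)=\int\log|z-w|\,d\mu_A(w)$. Weyl's inequality gives $\E\int|w|^2d\mu_A=O(1)$. Hence the measures are tight and $\E\Psi_A(z)^2=O(1)$, and likewise for $A'$. So $\Psi_A(z)-\Psi_{A'}(z)$ tends to zero in probability if and only if it does so in $L^1$. In that case, the identity $\int f\,d\mu_A=\frac1{2\pi}\int\Psi_A\,\Delta f$ for smooth compactly supported $f$ shows that $\mu_A-\mu_{A'}\to0$. For the converse, truncate $\log|z-w|$ at the levels $\pm K$. The result is bounded and Lipschitz in $w$, and the $L^1$ error tends to zero as $K\to\infty$, uniformly in $n$.
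\end{proof}

\subsection{Replacement}
The next lemma uses Lindeberg's method (see \cite{Cha}), with one row and one column replaced at a time.

\begin{lemma}\label{lem:replace}
We have $L(M-z,\eta_0)-L(M^G-z,\eta_0)=o_\P(n)$.
\end{lemma}

\begin{proof}
Fix $0<\eta\le1$. By Lemma \ref{lem:basic}(a) and the identity $\eta\,\partial_\eta L=2N$, the nonnegative variable $L(M-z,\eta)-L(M-z,\eta_0)$ has expectation at most $2n\eta+o(n)$. The same holds for $M^G$. So it suffices to prove the lemma with $\eta_0$ replaced by any fixed $\eta$. By interlacing, removing $F_n$ changes $L(M-z,\eta)$ by $O(R\log n)=o(n)$ with probability $1-o(1)$. We thus assume $F_n=0$.

Let $X^{(i)}$ have $(j,k)$ entry $x_{jk}$ if $\max(j,k)\le i$, and $g_{jk}$ otherwise. Put $Z^{(i)}=n^{-1/2}(X^{(i)}+Y_n)-z$. The matrices $Z^{(i)}$ and $Z^{(i-1)}$ agree outside row and column $i$. Relabel so that $i$ is the last index, and apply \eqref{eq:schur} to both. In the two cases the bordering vectors have the form
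$$u=u^y+Pu^x+(I-P)u^g,\qquad v=v^y+Pv^x+(I-P)v^g,$$
for two deterministic coordinate projections $P$. Superscripts indicate the array from which a vector is taken.

Let $B$ be $\CF_{n-1}$-measurable with $\|B\|=O_\eta(1)$. Expand $u^*Bv$, and apply Lemma \ref{lem:Q} to every term other than $(u^y)^*Bv^y$. The terms involving two different arrays have $\gamma_n=0$. We obtain
$$u^*Bv=(u^y)^*Bv^y+\rho\tr B/n+o(1)$$
in $L^1$, uniformly in $P$. The same holds for $u^*Bu$ and $v^*Bv$, with $1$ in place of $\rho$. The main terms do not depend on $P$. The corner entries differ by $n^{-1/2}(x_{ii}-g_{ii})$, which is $o(1)$ in $L^1$.

Hence the two triples $(Q,Q',\beta)$ differ by $o(1)$ in $L^1$. The right side of \eqref{eq:schur} is a Lipschitz function of this triple on the region $Q,Q'\ge\eta^2$. Therefore $\E|L(Z^{(i)},\eta)-L(Z^{(i-1)},\eta)|=o(1)$ uniformly in $i$, and we sum over $i$.
\end{proof}

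\subsection{Completion of the proofs}
The pivot equals $n^{-1/2}x_{nn}$ plus a function of the remaining data. Suppose that $x_{nn}$ has a summand with a fixed law $\nu$ without atoms, independent of everything else in $M$. Then
\begin{equation}\label{eq:atom}
\P(|\pv|\le e^{-\ep n})\le\sup_{w\in\C}\nu\{w':|w'-w|\le\sqrt n\,e^{-\ep n}\}\longrightarrow0 .
\end{equation}
In particular $M^G$ satisfies \eqref{eq:P}.

Theorem \ref{thm:det} can be written as
$$\log|\det(M-z)|+\log^-|\pv|=\tfrac12L(M-z,\eta_0)+o_\P(n).$$
Subtract this from the same identity for $M^G$, and use Lemma \ref{lem:replace}. We get
$$\log|\det(M^G-z)|-\log|\det(M-z)|=\log^-|\pv|+o_\P(n).$$
Condition \eqref{eq:P} says that $\log^-|\pv|=o_\P(n)$, so Theorem \ref{thm:univ} follows from Lemma \ref{lem:pot}. Theorem \ref{thm:main} follows from the case $Y_n=0$, by \eqref{eq:atom} and the elliptic law for $G_n$. \qed

\section{Proof of Corollaries \ref{cor:kernel} and \ref{cor:sub}}\label{sec:cor}

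\subsection{Kernel matrices}
Write $s=\xi^{\mathrm T}W\xi'$ for independent standard Gaussian vectors $\xi,\xi'$, and $s_{ij}=\xi_i^{\mathrm T}W\xi_j$.

{\bf Wick expansion.} Picture $s^k$ as $k$ edges, each with a $\xi$-end and a $\xi'$-end. Wick's formula expresses $s^k$ as a sum over partial pairings of the $\xi$-ends and of the $\xi'$-ends. A pairing joins the edges into loops and paths, each carrying an alternating product of $W$ and $W^{\mathrm T}$. A loop contributes its trace, which is $1$ for length two and $O(1/D)$ otherwise. If $p$ of the $\xi$-ends and $q$ of the $\xi'$-ends are unpaired, the $(p+q)/2$ paths contribute
$$\big\langle\mathcal T,\ {:}\xi^{\otimes p}{:}\otimes{:}\xi'^{\otimes q}{:}\big\rangle,$$
where $\mathcal T$ is the tensor product of their matrices and colons denote Wick ordering. We say that this term has type $(p,q)$. As a kernel it has rank at most $D^{\min(p,q)}$.

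Call a path crossing if it has one end of each kind. View $\mathcal T$ as a map $(\R^D)^{\otimes q}\to(\R^D)^{\otimes p}$. Its norm is the product of the operator norms of the crossing paths and the Hilbert--Schmidt norms of the other paths. Every path has operator norm at most $\|W\|$ and Hilbert--Schmidt norm at most $1$. Every path of length at least two has Hilbert--Schmidt norm at most $\|W\|$. Finally, the map $\mathcal S\mapsto\langle\mathcal S,{:}\xi^{\otimes p}{:}\rangle$ has norm $\sqrt{p!}$ into $L^2$. We conclude that:
\begin{itemize}
\item the integral operator of a term of type $(p,q)$ has norm $O(D^{-(p+q)/4})$;
\item each term is $O(1)$ in $L^2$, and it is $O(D^{-1/2})$ unless all its loops have length two and all its paths have length one.
\end{itemize}
Let $\sqrt{k!}f_k$ be the term of $s^k$ with no paired ends. The exceptional terms in the second item correspond to partial matchings of the $k$ edges. These matchings also give the expansion of the monomial of degree $k$ in the polynomials $\sqrt{j!}h_j$. Hence $h_k(s)-f_k$ is a sum of $O(1)$ \emph{small} terms, meaning terms that obey the first item and are $O(D^{-1/2})$ in $L^2$. By Gaussian hypercontractivity, they are $O(D^{-1/2})$ in every $L^r$ with $r<\infty$.

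{\bf Decomposition.} Let $F$ be the sum of the terms of $\phi(s)$ with $\min(p,q)<\alpha$. Let $y=c_\alpha f_\alpha$ if $\alpha$ is an integer, and $y=0$ otherwise. Let $x=\phi(s)-F-y$. Put $F_n=(F(\xi_i,\xi_j))$ and $x_{ii}=-F(\xi_i,\xi_i)$. Then $K^\phi=X_n+Y_n+F_n$.

Let $\alpha'=\lceil\alpha\rceil-1<\alpha$. The kernel $F$ has rank $O(D^{\alpha'})$ and is bounded in $L^2$. Undoing the Wick ordering joins further paths, which cannot increase the number of crossing paths. So $F$ is a bounded linear combination of ordinary products of paths, each with at most $\alpha'$ crossing paths. At $\xi'=\xi$, a crossing path has modulus at most $\|W\|\|\xi\|^2$, and any other path at most $\|W\|^2\|\xi\|^2$. Hence $\E|x_{11}|^2=O(D^{\alpha'})=o(n)$. Thus (i) of {\bf C1} holds, and $F_n$ is a low rank perturbation.

The kernel $x$ is $\sum_{k>\alpha}c_kf_k$ plus small terms with $p,q\ge\alpha$. By \eqref{eq:t2},
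$$t(x)=O(D^{-\lfloor\alpha\rfloor-1}),\qquad t(y)=O(D^{-\alpha}),$$
which gives (ii) and $n\,t(y)=O(1)$.

By Wick's formula again, a joint moment of the $s_{ij}$, $i\ne j$, is a sum of products of traces of words of length at least two in $W$ and $W^{\mathrm T}$. Words of length at least three have trace $O(D^{-1/2})$. So these moments agree up to $O(D^{-1/2})$ with those of independent mirrored pairs of standard Gaussians with correlation $\tr W^2$. Also, up to $O(D^{-1/2})$ in every $L^r$, we have $x=\sum_{k>\alpha}c_kh_k(s)$, and $y$ is $c_\alpha h_\alpha(s)$ or $0$. Take $\rho_n=\sum_{k>\alpha}c_k^2(\tr W^2)^k$. By orthogonality of the Hermite polynomials, the four correlations in (iii) and in the definition of admissibility are all $O(D^{-1/2})$.

{\bf The pivot.} Let $r=\|\xi_n\|$, and condition on $z$, $\xi_1,\dots,\xi_{n-1}$ and $\xi_n/r$. Then $\pv=-z-u_{n-1}^*Z_{n-1}^{-1}v_{n-1}$ is a polynomial in $r$ of degree at most $2\deg\phi$. Since $\phi(0)=0$, it equals $-z\prod_l(1-r/r_l)$, where the $r_l$ are its roots. The density of $r$ is bounded uniformly in $D$. So with probability $1-o(1)$ we have $|z|\ge1/n$, $r\le D$, and $|r-r_l|\ge1/n$ for all $l$. Each factor $1-r/r_l$ then has modulus at least $1/(2nD)$, and \eqref{eq:P} follows.

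Theorem \ref{thm:univ} now compares $K^\phi$ with $G_n+Y_n$, which settles the case of non-integer $\alpha$. If $\alpha$ is an integer, all terms of $h_\alpha(s)-f_\alpha$ have $\min(p,q)<\alpha$. So $G_n+c_\alpha K^{h_\alpha}$ is the sum of $G_n+Y_n$, a low rank perturbation, and a diagonal matrix permitted by (i). It satisfies \eqref{eq:P} by \eqref{eq:atom}, and Theorem \ref{thm:univ} compares it with $G_n+Y_n$ as well. \qed

\subsection{Random principal submatrices}
By \eqref{eq:t2}, $t(x)\le\lambda^2$ and $t(x_{ij}x_{ji}-\rho)\le4\lambda'^2$, while $|x_{ij}|^2=1$. So {\bf C1} holds, and part (a) follows from Theorem \ref{thm:univ} and \eqref{eq:atom}.

For (b) we verify \eqref{eq:P} using three known facts about distributions on $\{\pm1\}^m$.
\begin{itemize}
\item If all products of between $1$ and $K$ distinct coordinates have mean at most $\beta$ in modulus, then the distribution is within $m^K\beta$ in total variation of a $K$-wise independent one with uniform marginals \cite{AGM}.
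\item For every $\ep'>0$ there is $K$ such that, under any such $K$-wise independent distribution, the probability that a real polynomial of degree two is nonnegative is within $\ep'$ of its value under the uniform distribution \cite{DKN}.
\item If a real multilinear polynomial of degree two has $r$ variable-disjoint quadratic monomials with coefficients of modulus at least $1$, then under the uniform distribution it lies in any given interval of length $1$ with probability $O(r^{-c})$, for an absolute $c>0$ \cite{MNV}.
\end{itemize}

Condition on $\CF_{n-1}$, and consider the sign vector $(x_{nj},x_{jn})_{j<n}$. Take a nonempty product of its coordinates, and let $j$ be an index that occurs in it. The factors with index $j$ multiply to $S'_{\xi_n\xi_j}$, where $S'$ is $S$, $S^{\mathrm T}$ or $(S_{ab}S_{ba})$. The other factors do not involve $\xi_j$. So the conditional mean of the product has $L^2$ norm at most $\|S'\|/D\le\lambda+\lambda'$. By Markov's inequality, a union bound and the first fact, for each fixed $K$ the conditional law is, with probability $1-o(1)$, within $o(1)$ of a $K$-wise independent law.

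Let $\Gamma=Z_{n-1}^{-1}$. Since $s_1(\Gamma)\ge1/2n$, this matrix stays invertible when its entries of modulus less than $1/4n^2$ are replaced by zero. Hence it has $n-1$ entries of modulus at least $1/4n^2$ in distinct rows and columns. It follows that the real or the imaginary part of
$$8n^2\sum_{j,k<n}x_{nj}\Gamma_{jk}x_{kn}$$
satisfies the hypothesis of the third fact with $r\ge(n-1)/2$. If $|\pv|\le e^{-\ep n}$, then this part lies in one of two $\CF_{n-1}$-measurable intervals of length $1$, according to the value of $x_{nn}$. By the second and third facts, this has probability at most $4\ep'+o(1)$ for every $\ep'>0$. Thus \eqref{eq:P} holds, and Theorem \ref{thm:univ} gives (b). \qed

\appendix

\section{Proof of Lemma \ref{lem:Q}}\label{sec:app}

The matrix $B$ may depend on $\xi_1,\dots,\xi_m$ in an arbitrary way. We remove it by duality and then count four-cycles, as in the theory of quasirandom graphs \cite{CGW}.

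Let $\E'$ denote expectation given $\CF_m$, and $\E''$ expectation given $(\xi_i)_{i>m}$. Indices $i,i',i_1,\dots$ are larger than $m$, and indices $j,k$ are at most $m$. The variables $\omega_i=(\xi_i,(\zeta_{ij},\zeta_{ji})_{j\le m})$ are i.i.d.\ and independent of $\CF_m$.

{\bf The diagonal part.} Let $c_{ij}=\bar a_{ij}b_{ij}-\gamma_n$. By \eqref{eq:t},
$$\E\Big|\frac1n\sum_jB_{jj}c_{ij}\Big|^2\le\frac1{n^2}\sum_{j,k}\E\big|\E'[c_{ij}\bar c_{ik}]\big|\le t(c)^{1/2}+O(1/n),$$
which is negligible.

{\bf Duality.} It remains to bound $S_i=\frac1n\sum_{j\ne k}B_{jk}\bar a_{ij}b_{ik}$. Let $\varphi_i=\bar S_i/|S_i|$, with $0/0=0$. By the Cauchy--Schwarz inequality and $\|B\|_2^2\le n$,
\begin{equation}\label{eq:dual}
(\E'|S_i|)^2\le\frac1n\sum_{j\ne k}\big|\E'[\varphi_i\bar a_{ij}b_{ik}]\big|^2=\E'[\varphi_i\bar\varphi_{i'}K_{ii'}],
\end{equation}
where $i'\ne i$ and
$$K_{ii'}=\frac1n\sum_{j\ne k}\alpha_j\beta_k,\qquad\alpha_j=\bar a_{ij}a_{i'j},\qquad\beta_k=b_{ik}\bar b_{i'k}.$$

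{\bf Centering.} Under $\E''$ the pairs $(\alpha_j,\beta_j)$ are i.i.d. By \eqref{eq:t}, their means $\mu_a,\mu_b$ satisfy $\E|\mu_a|^2=t(a)$ and $\E|\mu_b|^2=t(b)$. Let $\kappa=n^{1/32}$ and $\mu_a'=\mu_a\mathbf 1_{\{\sqrt n|\mu_a|>\kappa\}}$. Define $\hat K_{ii'}$ in the same way as $K_{ii'}$, from
$$\hat\alpha_j=\alpha_j-\mu_a',\qquad\hat\beta_k=\beta_k-\mu_b.$$
Then
$$K_{ii'}-\hat K_{ii'}=\frac{m-1}n\Big(\mu_b\sum_j\alpha_j+\mu_a'\sum_k\hat\beta_k\Big).$$
The moment assumptions and $n\,t(a)=O(1)$ give
$$\Big\|\sum_j\alpha_j\Big\|_{L^2}+\Big\|\sum_k\hat\beta_k\Big\|_{L^4}=O(\sqrt n),\qquad\|\sqrt n\,\mu_a'\|_{L^{4/3}}=O(\kappa^{-1/2}).$$
By H\"older's inequality,
\begin{equation}\label{eq:center}
\E|K_{ii'}-\hat K_{ii'}|=O\big(\sqrt{n\,t(b)}+\kappa^{-1/2}\big).
\end{equation}

{\bf Four-cycles.} Given $\CF_m$, regard $\hat K$ as a kernel in $(\omega_i,\omega_{i'})$. Its operator norm is at most its Schatten $4$-norm, so
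\begin{equation}\label{eq:C4}
\big|\E'[\varphi_i\bar\varphi_{i'}\hat K_{ii'}]\big|^4\le\E'\mathcal C,\qquad\mathcal C:=\hat K_{i_1i_3}\overline{\hat K_{i_2i_3}}\hat K_{i_2i_4}\overline{\hat K_{i_1i_4}},
\end{equation}
for distinct $i_1,\dots,i_4$. We claim that $\E\mathcal C=O(n^{-1/8})$.

Expand $\mathcal C$ as $n^{-4}$ times a sum of products of eight factors. Each edge of the cycle supplies one $\hat\alpha$ and one $\hat\beta$, possibly conjugated, with different summation indices. Group the factors into classes according to their index. Distinct classes are independent under $\E''$, and a class contains at most one factor from each edge. Put
$$\sigma_i=1+\big(\E''[|a_{i1}|^8+|b_{i1}|^8]\big)^{1/8},\qquad\Theta=\prod_{l=1}^4\sigma_{i_l}^4,$$
so that $\E\Theta^2=O(1)$. A factor on the edge $ii'$ has $L^4$ norm at most $2\sigma_i\sigma_{i'}$ under $\E''$. By H\"older's inequality, the product of the conditional means of any collection of classes is $O(\Theta)$.

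A class consisting of a single $\hat\beta$ has mean zero. A class consisting of a single $\hat\alpha$ has mean at most $\kappa/\sqrt n$ in modulus. Consider a pattern with $p\le4$ singletons of the latter kind and $q$ larger classes, so that $p+2q\le8$. It occurs at most $n^{p+q}$ times, and so it contributes $O(\kappa^4n^{p/2+q-4})$ to $\E\mathcal C$. If $p+2q\le7$, this is $O(\kappa^4n^{-1/2})$.

If $p+2q=8$, all larger classes are pairs. Choose a pair containing a factor $\hat\beta_j$, and suppose, as we may by conjugation, that this factor is not conjugated. Let $\chi$ be the other factor of the pair. The edge of $\hat\beta_j$ has an endpoint $i_*$ that does not lie on the edge of $\chi$. The mean of the pair is $\E''[\beta_j(\chi-\E''\chi)]$. Up to conjugation this is $\E''[b_{i_*j}\,\vartheta]$, where $\vartheta$ is bounded in $L^2$ and does not involve $\omega_{i_*}$. As a function of $\xi_{i_*}$, it is the image under $T_b$ of the function $\xi_j\mapsto\E''[\vartheta\mid\xi_j]$. By \eqref{eq:t2}, its $L^2$ norm is $O(t(b)^{1/4})=O(n^{-1/4})$. The other classes contribute $O(\kappa^4n^{-p/2}\Theta)$. By the Cauchy--Schwarz inequality, the pattern contributes $O(\kappa^4n^{-1/4})=O(n^{-1/8})$.

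This proves the claim. Together with \eqref{eq:dual}, \eqref{eq:center} and \eqref{eq:C4}, it shows that $\E|S_i|$ is negligible, uniformly in $m$ and $B$. \qed

\end{document}
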